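\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\act}{\curvearrowright}
\newcommand{\rec}{\partial_{\rm rec}X}
\newcommand{\tra}{\partial_{\rm tr}X}
\newcommand{\Ball}{\mathrm{Ball}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Measure-hyperfiniteness of boundary actions\\ for all acylindrical actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every acylindrical action of a countable group on a separable hyperbolic space, the action on the Gromov boundary is measure-hyperfinite and topologically amenable. This answers a question of Karpinski, Osajda and Oyakawa up to a null set for an arbitrary Borel probability measure. If the space is a quasi-tree, we show that the action is hyperfinite on the whole boundary. These results extend Oyakawa's theorem, which provides one action with a hyperfinite boundary action for each countable acylindrically hyperbolic group.
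\end{abstract}

\section{Introduction}

A countable Borel equivalence relation is \emph{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. It is \emph{measure-hyperfinite} if, for every Borel probability measure, it is hyperfinite on a conull Borel set. We apply both terms to a group action through its orbit equivalence relation. Whether the two properties coincide is a well-known open problem (see the introduction of \cite{NVb}).

Boundaries of hyperbolic spaces are a major source of hyperfinite actions of non-amenable groups. Hyperfiniteness is known for the boundary actions of free groups \cite{DJK}, hyperbolic groups \cite{HSS,MS,NVa} and relatively hyperbolic groups \cite{Kar}. It is also known for mapping class groups acting on arc and curve graphs \cite{PS}, for acylindrical actions on trees \cite{KOSS}, and for a class of graphical small cancellation groups \cite{KOO}. Oyakawa \cite[Theorem 1.1]{Oya} showed that each countable acylindrically hyperbolic group has \emph{some} hyperbolic Cayley graph on which it acts non-elementarily and acylindrically, with a hyperfinite boundary action. Karpinski, Osajda and Oyakawa \cite[Question 1]{KOO} asked whether \emph{every} hyperbolic Cayley graph with an acylindrical action has a hyperfinite boundary action. Our main theorem says that this is true modulo null sets, even for actions that are not cobounded.

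\begin{thm}\label{thm:main}
Suppose that a countable group $G$ acts acylindrically on a separable geodesic hyperbolic space $X$. Then, for any Borel probability measure $\mu$ on $\partial X$, there exists a $G$-invariant $\mu$-conull Borel subset of $\partial X$ on which the action of $G$ is hyperfinite.
\end{thm}

In two cases we can dispense with the null set.

\begin{thm}\label{thm:Borel}
Let $G$ and $X$ be as in Theorem \ref{thm:main}. The action $G\act\partial X$ is hyperfinite if
\begin{itemize}
\item[(a)] $X$ is a quasi-tree, that is, quasi-isometric to a tree, or
\item[(b)] $G$ is virtually free and $\partial X$ is $\sigma$-compact (e.g.\ $X$ is proper).
\end{itemize}
\end{thm}

By Balasubramanya's theorem \cite{Bal}, every acylindrically hyperbolic group has a Cayley graph that is a quasi-tree and on which the action is non-elementary and acylindrical. Hence, Theorem \ref{thm:Borel} (a) implies \cite[Theorem 1.1]{Oya}, and any such Cayley graph can be used there. It also extends the result of \cite{KOSS} on acylindrical actions on trees.

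We prove Theorem \ref{thm:main} and Theorem \ref{thm:Borel} (a) for non-uniformly acylindrical actions (Definition \ref{def:acyl}), which include all metrically proper actions. Some hypothesis on the action is necessary, since there are actions on trees whose boundary actions are not measure-hyperfinite \cite[Section 5]{KOSS}.

We do not settle the purely Borel question of \cite{KOO} in general. By Theorem \ref{thm:main}, a counterexample would be measure-hyperfinite but not hyperfinite, and so would solve the open problem above.

The proofs in \cite{NVa,Oya,KOO} use a preferred family of rays to each boundary point, which pass through finite sets of bounded size. An arbitrary acylindrical action comes with no such family. We divide the boundary into \emph{recurrent} and \emph{transient} points, in analogy with conical and non-conical points. (For the latter in convergence actions, compare \cite{Yan}.) The action on the recurrent points is hyperfinite, by the finite index argument of \cite{NVa,Oya}. The transient points require a different idea. On large compact sets of transient points, the return maps of $G$ are equicontinuous, while a pair of distinct points returns only finitely often. We show that these two properties force measure-hyperfiniteness, by comparing a random walk of one point with a walk that moves two points by the same group elements.

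As an application, we extend \cite[Corollary 1.2]{Oya} from one action to all of them.

\begin{cor}\label{cor:main}
Suppose that a countable group $G$ acts isometrically on a separable geodesic hyperbolic space $X$.
\begin{itemize}
\item[(a)] If the action is acylindrical, then $G\act\partial X$ is topologically amenable.
\item[(b)] If the action is metrically proper, then $G\act\partial X$ is topologically amenable if and only if every point of $\partial X$ has amenable stabilizer.
\end{itemize}
\end{cor}

Unlike the boundary amenability theorems of Adams \cite{Ada} and Kaimanovich \cite{Kai04}, part (b) makes no assumption on the growth or the local geometry of $X$.

Section \ref{sec:prelim} collects background material. In Section \ref{sec:geom}, we study recurrent and transient points. Section \ref{sec:criterion} contains the criterion for measure-hyperfiniteness and uses no hyperbolic geometry. In Section \ref{sec:main}, we prove Theorem \ref{thm:main} and Theorem \ref{thm:Borel} (a). In Section \ref{sec:amenable}, we deduce Corollary \ref{cor:main} and Theorem \ref{thm:Borel} (b).

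\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a countable group.

\subsection{Descriptive set theory}

We write CBER for countable Borel equivalence relation, and $E_G^Z$ for the orbit equivalence relation of a Borel action $G\act Z$. A CBER is \emph{smooth} if it has a Borel transversal, in which case its quotient is a standard Borel space. A CBER is smooth whenever the space is covered by countably many Borel sets, each meeting every class in a finite set.

\begin{prop}\label{prop:DST}
Let $E$ be a CBER on a standard Borel space $Y$. Each of the following conditions implies that $E$ is hyperfinite.
\begin{itemize}
\item[(a)] $E$ is the union of an increasing sequence of smooth CBERs.
\item[(b)] $E$ is the tail equivalence relation $\{(y,y')\mid \exists m,n\ f^m(y)=f^n(y')\}$ of a countable-to-one Borel map $f\colon Y\to Y$.
\item[(c)] $E$ is Borel reducible to a hyperfinite CBER.
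\item[(d)] $E$ contains a hyperfinite CBER $F$ such that every $E$-class consists of finitely many $F$-classes.
\item[(e)] $Y$ is covered by countably many invariant Borel sets on which $E$ is hyperfinite.
\end{itemize}
\end{prop}

Parts (a) and (b) are \cite[Theorem 5.1 and Corollary 8.2]{DJK}, parts (c) and (d) are in \cite[Proposition 1.3]{JKL}, and (e) is immediate.

Let $\mu$ be a quasi-invariant Borel probability measure for $G\act Z$. After discarding an invariant null set, we have the \emph{Radon--Nikodym cocycle} $D\colon E_G^Z\to(0,\infty)$ (see \cite[Section 8]{KM}). It is Borel and satisfies $D(x,y)D(y,z)=D(x,z)$. Writing $D_g(x)=D(gx,x)$, we have
\[
\int f(gx)D_g(x)\,d\mu(x)=\int f\,d\mu
\]
for Borel functions $f\ge0$. If $T\subset Z$ is Borel and $F_z\subset Gz$ $(z\in T)$ is a Borel family of sets with union $V$, then
\begin{equation}\label{eq:transport}
\int_V f\,d\mu\le\int_T\sum_{x\in F_z}f(x)D(x,z)\,d\mu(z),
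\end{equation}
with equality when the sets $F_z$ are pairwise disjoint. For $F\subset Gz$, we put $|F|_z=\sum_{x\in F}D(x,z)$.

\subsection{Acylindrical actions}

\begin{defn}\label{def:acyl}
An isometric action $G\act X$ is \emph{non-uniformly acylindrical} if for any $r>0$ there exists $L>0$ such that the set
\[
\{g\in G\mid d(x,gx)\le r \text{ and } d(y,gy)\le r\}
\]
is finite whenever $d(x,y)\ge L$. It is \emph{acylindrical} if $L$ can be chosen so that the sizes of these sets are bounded in terms of $r$.
\end{defn}

\begin{rem}\label{rem:graph}
Let $X$ be separable and geodesic. Choose a countable dense $G$-invariant subset, and join two of its points when their distance is at most $1$. The resulting graph is connected and equivariantly quasi-isometric to $X$. Passing to this graph preserves hyperbolicity, the boundary action, both kinds of acylindricity, and being a quasi-tree. We may therefore work with countable graphs.
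\end{rem}

\subsection{The Gromov boundary of a hyperbolic graph}

Let $X$ be a countable connected hyperbolic graph, identified with its vertex set, and fix $o\in X$. Our general reference is \cite[Chapter III.H]{BH}. The boundary $\partial X$ is Polish \cite[Lemma 4.1]{Oya}. We extend the Gromov product $(v,w)_x=\frac12(d(x,v)+d(x,w)-d(v,w))$ to $a,b\in X\cup\partial X$ by
\[
(a,b)_x=\limsup_{v\to a,\ w\to b}(v,w)_x,
\]
where $v,w$ range over vertices, with $v=a$ if $a$ is a vertex and likewise for $b$. This function is upper semicontinuous, hence Borel. We fix an integer $\delta\ge1$ such that
\begin{equation}\label{eq:hyp}
(a,c)_x\ge\min\{(a,b)_x,(b,c)_x\}-\delta
\end{equation}
for all $a,b,c\in X\cup\partial X$ and $x\in X$. For $x,y\in X$ and $\xi\in\partial X$, the definition gives
\begin{equation}\label{eq:basic}
(a,b)_x\le(a,b)_y+d(x,y),\qquad d(x,y)-(x,\xi)_y\le(y,\xi)_x\le d(x,y).
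\end{equation}
We equip $\partial X$ with a visual metric $\rho$. Thus $\rho(\xi,\eta)$ is within a constant factor of $e^{-\kappa(\xi,\eta)_o}$ for some $\kappa>0$.

In place of neighborhoods of geodesics, we use the sets
\[
N_r(a,b)=\{y\in X\mid (a,b)_y\le r\}.
\]

\begin{lem}\label{lem:N}
Let $a,b,c\in X\cup\partial X$, $x,x'\in X$, $\xi\in\partial X$ and $r\ge0$.
\begin{itemize}
\item[(a)] $N_r(a,c)\subset N_{r+\delta}(a,b)\cup N_{r+\delta}(b,c)$.
\item[(b)] If $y\in N_r(x,\xi)$ and $(x,x')_y>r+\delta$, then $y\in N_{r+\delta}(x',\xi)$. The inequality holds in particular when $d(x,y)>d(x,x')+r+\delta$.
\item[(c)] If $y,y'\in N_r(x,\xi)$, then $d(y,y')\le|d(x,y)-d(x,y')|+2r+2\delta$.
\item[(d)] For any $n\in\NN$, there exists $y\in N_\delta(x,\xi)$ with $d(x,y)=n$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) restates \eqref{eq:hyp}. Part (b) follows from (a) and $(x,x')_y\ge d(x,y)-d(x,x')$. For (c), the inequalities \eqref{eq:hyp} and \eqref{eq:basic} give $(y,y')_x\ge\min\{d(x,y),d(x,y')\}-r-\delta$, which is equivalent to the claim.

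For (d), take a vertex $w$ with $(w,\xi)_x>n+\delta$. Let $y$ be the vertex at distance $n$ from $x$ on a geodesic from $x$ to $w$. Then $y\in N_0(x,w)$ and $(w,\xi)_y>\delta$, so $y\in N_\delta(x,\xi)$ by (a).
\end{proof}

\section{Recurrent and transient points of the Gromov boundary}\label{sec:geom}

In this section, $G$ acts non-uniformly acylindrically on a countable connected hyperbolic graph $X$. Fix an integer $L\ge4\delta$ that satisfies Definition \ref{def:acyl} for $r=16\delta$. Let $\Omega$ be the set of pairs $\sigma=(\sigma_-,\sigma_+)$ of vertices with $d(\sigma_-,\sigma_+)\ge L$. Every element of $\Omega$ has finite stabilizer. A \emph{type} is a $G$-orbit in $\Omega$. For $V\subset X$, we write $\sigma\subset V$ if $\sigma_-,\sigma_+\in V$.

Lemma \ref{lem:count} says that pairs of a fixed type have bounded density along any ray.

\begin{lem}\label{lem:count}
For any type $O$, there exists $c_O\in\NN$ such that for any $x\in X$, $\xi\in\partial X$ and integer $n\ge0$, at most $c_O$ pairs $\sigma\in O$ satisfy $\sigma\subset N_{7\delta}(x,\xi)$ and $d(x,\sigma_-)=n$.
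\end{lem}

\begin{proof}
For these pairs, $d(x,\sigma_+)$ takes at most $2d(\sigma_-,\sigma_+)+1$ values. If two of them, $\sigma$ and $g\sigma$, give the same value, then $g$ moves both $\sigma_-$ and $\sigma_+$ by at most $16\delta$, by Lemma \ref{lem:N} (c). The number of such elements $g$ is finite and depends only on the type of $\sigma$.
\end{proof}

\begin{defn}
Let $O$ be a type. A point $\xi\in\partial X$ is \emph{$O$-recurrent} if, for some $x\in X$, infinitely many $\sigma\in O$ satisfy $\sigma\subset N_{4\delta}(x,\xi)$. It is \emph{recurrent} if it is $O$-recurrent for some $O$, and \emph{transient} otherwise. We denote the sets of recurrent and transient points by $\rec$ and $\tra$.
\end{defn}

All these sets are Borel and $G$-invariant. We first deal with the recurrent points. The proof combines the finite index argument of \cite{NVa,Oya} with the passage to a quotient used in \cite{KOSS}.

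\begin{prop}\label{prop:rec}
The action $G\act\rec$ is hyperfinite.
\end{prop}

\begin{proof}
By Proposition \ref{prop:DST} (e), it suffices to treat the set $A$ of $O$-recurrent points for one type $O$. Let $\ell$ be the common value of $d(\sigma_-,\sigma_+)$ for $\sigma\in O$.

Fix $\xi\in A$, and let $x\in X$ witness its $O$-recurrence. For $\sigma,\tau\in O$, call $\tau$ a \emph{candidate} for $\sigma$ if
\[
\tau\subset N_{5\delta}(\sigma_-,\xi)\quad\text{and}\quad d(\sigma_-,\tau_\pm)\ge15\delta.
\]
By Lemma \ref{lem:N} (b), a pair $\tau\in O$ is a candidate whenever
\begin{equation}\label{eq:candidate}
\tau\subset N_{4\delta}(x,\xi)\quad\text{and}\quad d(x,\tau_-)\ge d(x,\sigma_-)+15\delta+\ell.
\end{equation}
By Lemma \ref{lem:count}, there are pairs $\tau\in O$ with $\tau\subset N_{4\delta}(x,\xi)$ and $d(x,\tau_-)$ arbitrarily large, so candidates exist. A \emph{$\xi$-successor} of $\sigma$ is a candidate that minimizes $d(\sigma_-,\tau_-)$. This notion is Borel and equivariant, and does not involve $x$. A \emph{$\xi$-chain} is a sequence $(\sigma^k)_{k\ge0}$ in $O$ in which each $\sigma^{k+1}$ is a $\xi$-successor of $\sigma^k$.

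Put $J=c_O(31\delta+\ell)$. We claim that among any $J+1$ $\xi$-chains, two have a common term.

Consider one chain and write $u_k=\sigma^k_-$. Suppose that $u_k\in N_{6\delta}(u_0,\xi)$, as is the case for $k=0$, and let $y$ be either vertex of $\sigma^{k+1}$. We have $(y,\xi)_{u_k}\ge10\delta$ by \eqref{eq:basic}, so \eqref{eq:hyp} forces $(u_0,y)_{u_k}\le7\delta$. Hence,
\[
(u_0,u_k)_y=d(u_k,y)-(u_0,y)_{u_k}\ge8\delta
\quad\text{and}\quad d(u_0,y)\ge d(u_0,u_k)+\delta.
\]
Lemma \ref{lem:N} (b) now gives $y\in N_{6\delta}(u_0,\xi)$. By induction, the pairs $\sigma^k$ with $k\ge1$ lie in $N_{6\delta}(u_0,\xi)$ and leave every bounded set. By Lemma \ref{lem:N} (b) again, $\sigma^k\subset N_{7\delta}(x,\xi)$ for all large $k$.

Now take $\tau\in O$ with $\tau\subset N_{4\delta}(x,\xi)$ and $n=d(x,\tau_-)$ large. Let $k$ be the largest index with $d(x,u_k)\le n-15\delta-\ell$. This index tends to infinity with $n$, so we may assume $\sigma^k,\sigma^{k+1}\subset N_{7\delta}(x,\xi)$. By \eqref{eq:candidate}, $\tau$ is a candidate for $\sigma^k$. Minimality and Lemma \ref{lem:N} (c) give
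\[
d(u_k,u_{k+1})\le d(u_k,\tau_-)\le n-d(x,u_k)+16\delta.
\]
Therefore $\sigma^{k+1}$ belongs to the set
\[
\{\sigma\in O\mid \sigma\subset N_{7\delta}(x,\xi),\ n-15\delta-\ell<d(x,\sigma_-)\le n+16\delta\}.
\]
This set has at most $J$ elements by Lemma \ref{lem:count}. One sufficiently large $n$ works for $J+1$ chains at once, and the claim follows.

The action of $G$ on $A\times O$ is smooth, since each set $A\times\{\sigma\}$ meets every orbit in a finite set. Thus $Y=(A\times O)/G$ is standard Borel. Let $F$ be the CBER on $Y$ that relates $[\xi,\sigma]$ and $[\eta,\tau]$ when $G\xi=G\eta$. By the Lusin--Novikov theorem, there is a Borel map $f\colon Y\to Y$ sending each $[\xi,\sigma]$ to $[\xi,\tau]$ for some $\xi$-successor $\tau$ of $\sigma$. It maps each $F$-class into itself, so it is countable-to-one.

Any $J+1$ points of one $F$-class can be written with the same first coordinate $\xi$, and their forward $f$-orbits lift to $\xi$-chains. By the claim, two of these points are tail equivalent. Hence, $F$ is hyperfinite by Proposition \ref{prop:DST} (b) and (d). Finally, for any fixed $\sigma\in O$, the map $\xi\mapsto[\xi,\sigma]$ is a Borel reduction of $E_G^A$ to $F$.
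\end{proof}

We turn to the transient points. Definition \ref{def:thin} isolates what we will need to know about them.

\begin{defn}\label{def:thin}
Suppose that $G$ acts on a metric space $(Z,\rho)$, not necessarily isometrically. A subset $K\subset Z$ is \emph{thin} if it satisfies the following conditions.
\begin{itemize}
\item[(T1)] For any $r>0$, there exists $r'>0$ such that $\rho(gx,gy)<r$ whenever $g\in G$, $x,y,gx,gy\in K$ and $\rho(x,y)<r'$.
\item[(T2)] For any distinct $x,y\in K$, the set $\{g\in G\mid gx,gy\in K\}$ is finite.
\end{itemize}
\end{defn}

Note that subsets of thin sets are thin.

\begin{prop}\label{prop:thin}
For any Borel probability measure $\mu$ on $\tra$ and any $\e>0$, there exists a thin compact set $K\subset\tra$ with $\mu(K)>1-\e$.
\end{prop}

\begin{proof}
For each type $O$, the function
\[
t_O(\xi)=\sup\{d(o,\sigma_-)\mid\sigma\in O,\ \sigma\subset N_{4\delta}(o,\xi)\},
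\]
with $\sup\emptyset=0$, is Borel and finite on $\tra$. Since there are countably many types, inner regularity gives a compact set $K\subset\tra$ with $\mu(K)>1-\e$ on which every $t_O$ is bounded. We will show that $K$ is thin.

For each $m\in\NN$, there is a finite set $V_m$ of vertices at distance $m$ from $o$ that meets $N_{2\delta}(o,\zeta)$ for every $\zeta\in K$. Indeed, given $\zeta$, take $v\in N_\delta(o,\zeta)$ with $d(o,v)=m$. If $(\zeta,\zeta')_o>m+2\delta$, then $(\zeta,\zeta')_v>2\delta$, so $v\in N_{2\delta}(o,\zeta')$ by Lemma \ref{lem:N} (a). Thus $v$ works for a neighborhood of $\zeta$, and compactness of $K$ gives $V_m$.

For $n\in\NN$, put $m_i=n+5\delta+iL$ for $i=0,1,2$, and define the finite set
\[
\Sigma_n=\bigcup_{0\le i<j\le2}V_{m_i}\times V_{m_j}\subset\Omega.
\]

\noindent\emph{Claim.} If $\xi,\eta,g\xi,g\eta\in K$ and $(g\xi,g\eta)_o\le n$, then there exists $\sigma\in g^{-1}\Sigma_n$ such that $\sigma\subset N_{3\delta}(\xi,\eta)$, and either $\sigma\subset N_{4\delta}(o,\xi)$ or $\sigma\subset N_{4\delta}(o,\eta)$.

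\medskip
To see this, choose $v_i\in V_{m_i}\cap N_{2\delta}(o,g\xi)$ for $i=0,1,2$. If $v_i$ were in $N_{3\delta}(o,g\eta)$, then \eqref{eq:hyp} and \eqref{eq:basic} would give $(g\xi,g\eta)_o\ge m_i-4\delta>n$. Hence $v_i\in N_{3\delta}(g\xi,g\eta)$ by Lemma \ref{lem:N} (a). The same lemma gives
\[
g^{-1}v_i\in N_{3\delta}(\xi,\eta)\subset N_{4\delta}(o,\xi)\cup N_{4\delta}(o,\eta).
\]
Two of the three vertices $g^{-1}v_i$ lie in the same set on the right, which proves the claim.

Let $t(n)$ be an upper bound on $K$ for the functions $t_O$, where $O$ ranges over the finitely many types meeting $\Sigma_n$. In the situation of the claim, $(\xi,\eta)_o\le(\xi,\eta)_{\sigma_-}+d(o,\sigma_-)\le3\delta+t(n)$. Thus, whenever $\xi,\eta,g\xi,g\eta\in K$,
\begin{equation}\label{eq:equicont}
(g\xi,g\eta)_o\le n\ \Longrightarrow\ (\xi,\eta)_o\le3\delta+t(n).
\end{equation}
This proves (T1).

For (T2), fix distinct $\xi,\eta\in K$ and let $g$ satisfy $g\xi,g\eta\in K$. Applying \eqref{eq:equicont} to the points $g\xi,g\eta$ and the element $g^{-1}$, we find $n$, independent of $g$, with $(g\xi,g\eta)_o\le n$. Since $\xi$ and $\eta$ are transient, only finitely many pairs in $G\Sigma_n$ are contained in $N_{4\delta}(o,\xi)$ or in $N_{4\delta}(o,\eta)$. By the claim, $g$ maps one of these pairs into $\Sigma_n$. As stabilizers of pairs are finite, there are finitely many possibilities for $g$.
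\end{proof}

\section{A criterion for measure-hyperfiniteness}\label{sec:criterion}

In this section, $G$ acts by Borel automorphisms on a Polish space $Z$ with a compatible metric $\rho$, and $\mu$ is a quasi-invariant Borel probability measure on $Z$. Our goal is the following.

\begin{thm}\label{thm:criterion}
If $Z$ contains thin Borel sets of measure arbitrarily close to $1$, then $E_G^Z$ is hyperfinite on an invariant conull Borel set.
\end{thm}

Given a finite symmetric set $S\subset G\setminus\{1\}$, we put $S_1=S\cup\{1\}$. For $F\subset A\subset Z$, we put $\partial_AF=(SF\cap A)\setminus F$. Lemma \ref{lem:Folner} is a version of the F{\o}lner criterion of \cite{CFW,Kai97}. We include the usual exhaustion argument.

\begin{lem}\label{lem:Folner}
Suppose that the following holds for any finite symmetric $S\subset G\setminus\{1\}$, any $\e>0$, and any non-null Borel set $A$ on which the functions $D_s$ $(s\in S)$ are bounded.
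\begin{itemize}
\item[$(*)$] For a non-null set of $z\in A$, there is a finite nonempty set $F\subset Gz\cap A$ with $|\partial_AF|_z\le\e|F|_z$.
\end{itemize}
Then $E_G^Z$ is hyperfinite on an invariant conull Borel set.
\end{lem}

\begin{proof}
Fix $S$ and $\e$, and consider the graph on $Z$ that joins $x$ to $sx$ for $s\in S$. Choose a Borel set $Z_0$ with $\mu(Z_0)>1-\e$ on which the functions $D_s$ are bounded. Call a Borel set $U\subset Z_0$ \emph{good} if the graph induced on $U$ has finite components and $\mu(\partial_{Z_0}U)\le\e\mu(U)$.

Suppose that $U$ is good and $A=Z_0\setminus(U\cup\partial_{Z_0}U)$ is not null. By $(*)$, there exist a finite set $W\subset G$ and a non-null Borel set $T\subset A$ such that $F=Wz$ satisfies the conclusion of $(*)$ for all $z\in T$. Join distinct $z,z'\in T$ if $z'\in W^{-1}S_1Wz$. This Borel graph has bounded degree, so it has a finite Borel coloring \cite{KST}. After replacing $T$ by a non-null color class, the sets $Wz$ $(z\in T)$ are pairwise disjoint and non-adjacent. By \eqref{eq:transport}, their union $V$ is non-null and satisfies $\mu(\partial_AV)\le\e\mu(V)$. No edge joins $V$ to $U$, and $\partial_{Z_0}(U\cup V)=\partial_{Z_0}U\cup\partial_AV$. Hence, $U\cup V$ is good.

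Start with $U=\emptyset$ and repeat this step transfinitely, taking unions at limit stages. Existing components never change and the boundaries increase, so these unions are good. The measure increases at each step, so the process stops at a countable stage. The final good set $U$ satisfies $\mu(Z\setminus U)\le2\e$.

Apply this with sets $S^{(n)}$ increasing to $G\setminus\{1\}$ and $\e=2^{-n}$ to obtain sets $U_n$. Let $E_n$ be the finite Borel equivalence relation whose classes are the components of $U_n$ and the singletons outside $U_n$. By the Borel--Cantelli lemma and quasi-invariance, there is an invariant conull Borel set each of whose points lies in $U_n$ for all large $n$. On this set, $E_G^Z=\bigcup_m\bigcap_{n\ge m}E_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The atoms of $\mu$ form a countable invariant set, on which $E_G^Z$ is hyperfinite. We may therefore assume that $\mu$ has no atoms. We will verify $(*)$. Fix $S\ne\emptyset$, $\e$ and $A$ as in Lemma \ref{lem:Folner}, and take $C\ge1$ with $D_s\le C$ on $A$ for all $s\in S$. Choose $\theta\in(0,1/3)$ with $5C|S|\sqrt\theta\le\e$.

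We use the Metropolis random walk on $A$. For $x\in A$, define
\[
p_s(x)=\frac{\min\{1,D_s(x)\}}{|S|}\,1_A(sx)\quad(s\in S),\qquad p_1(x)=1-\sum_{s\in S}p_s(x),
\]
and let all these functions vanish outside $A$. For all $s\in S_1$ and all $x$, we have
\begin{equation}\label{eq:reversible}
p_s(x)=D_s(x)\,p_{s^{-1}}(sx).
\end{equation}
By the hypothesis and Lusin's theorem, there is a thin compact set $B\subset A$ with $\mu(A\setminus B)\le\theta\mu(B)$ on which every $p_s$ is continuous. Define operators $P$ on $L^2(B,\mu)$ and $Q$ on $L^2(B\times B,\mu\times\mu)$ by
\[
Pf(x)=\sum_{s\in S_1}p_s(x)f(sx),\qquad
Qf(x,y)=\sum_{s\in S_1}p_s(x)D_s(y)^{1/2}f(sx,sy),
\]
where functions are extended by zero. By \eqref{eq:reversible} and change of variables, both operators are bounded and self-adjoint. Steps 1--3 use (T1) to show that $\|Q\|$ is close to $1$, and Step 4 uses (T2) to deduce $(*)$.

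For a word $w=(s_1,\dots,s_n)\in S_1^n$, put $w_0=1$ and $w_k=s_k\cdots s_1$, and define
\begin{gather*}
p_w(x)=\prod_{k=1}^np_{s_k}(w_{k-1}x),\\
B_w=\{x\mid w_kx\in B\text{ for }0\le k\le n\},\qquad
B_w^+=\{x\in B_w\mid D_{w_n}(x)\ge1\}.
\end{gather*}

\medskip\noindent\emph{Step 1. For every even $n$,}
\begin{equation}\label{eq:survival}
\sum_{w\in S_1^n}\int_{B_w^+}p_w\,d\mu\ge\frac12(1-\theta)^n\mu(B).
\end{equation}
By \eqref{eq:reversible}, we have $\sum_{s\in S_1}\int p_s(x)1_{A\setminus B}(sx)\,d\mu(x)=\mu(A\setminus B)$. Hence,
\[
\langle P1,1\rangle\ge\mu(B)-\mu(A\setminus B)\ge(1-\theta)\mu(B).
\]
Jensen's inequality for the spectral measure of $P$ gives
\[
\sum_{w\in S_1^n}\int_{B_w}p_w\,d\mu=\langle P^n1,1\rangle\ge(1-\theta)^n\mu(B).
\]
Let $w'=(s_n^{-1},\dots,s_1^{-1})$ be the reverse of $w$. The element $w_n$ maps $B_w\setminus B_w^+$ into $B_{w'}^+$, and \eqref{eq:reversible} gives $p_w(x)=D_{w_n}(x)p_{w'}(w_nx)$. Hence $\int_{B_w\setminus B_w^+}p_w\,d\mu\le\int_{B_{w'}^+}p_{w'}\,d\mu$. Summing over $w$ proves \eqref{eq:survival}.

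\medskip\noindent\emph{Step 2. There exist a finite Borel partition $B=B^1\sqcup\dots\sqcup B^M$ and numbers $q_i(w)\ge0$ such that, for all $i$, $w$ and $n$,}
\begin{equation}\label{eq:predict}
p_w\le q_i(w)\ \text{ on } B^i\cap B_w,\qquad \sum_{w\in S_1^n}q_i(w)\le(1+\theta)^n.
\end{equation}
Choose $r>0$ such that each $p_s$ varies by at most $\theta/|S_1|$ on any subset of $B$ of diameter at most $r$. Take $r'$ from (T1) for $B$, and partition $B$ into finitely many Borel sets $B^i$ of diameter less than $r'$. Let $q_i$ equal $1$ on the empty word. For a word $w$ of length $k$ and $s\in S_1$, define
\[
q_i(w,s)=q_i(w)\cdot\sup\{p_s(x)\mid x\in w_k(B^i\cap B_w)\},
\]
where $\sup\emptyset=0$. The first inequality in \eqref{eq:predict} follows by induction. By (T1), the set $w_k(B^i\cap B_w)\subset B$ has diameter at most $r$, however long $w$ is. Since $\sum_{s\in S_1}p_s=1$ on $B$, we get $\sum_{s\in S_1}q_i(w,s)\le(1+\theta)q_i(w)$. This proves the second inequality.

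\medskip\noindent\emph{Step 3. We have $\|Q\|>1-3\theta$.}

Let $n$ be even. For $w\in S_1^n$, put $m_i(w)=\int_{B^i\cap B_w^+}p_w\,d\mu$. By \eqref{eq:predict}, we have $m_i(w)\le q_i(w)\mu(B_w^+)$, and therefore
\[
m_i(w)\le q_i(w)^{1/2}\big(m_i(w)\mu(B_w^+)\big)^{1/2}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:predict} give
\begin{align*}
\Big(\sum_{i,w}m_i(w)\Big)^2
&\le M(1+\theta)^n\sum_w\mu(B_w^+)\int_{B_w^+}p_w\,d\mu\\
&\le M(1+\theta)^n\sum_w\int_{B_w}\int_{B_w}p_w(x)D_{w_n}(y)^{1/2}\,d\mu(x)\,d\mu(y)\\
&=M(1+\theta)^n\langle Q^n1,1\rangle\ \le\ M(1+\theta)^n\|Q\|^n\mu(B)^2.
\end{align*}
By \eqref{eq:survival}, the left side is at least $\frac14(1-\theta)^{2n}\mu(B)^2$. Since $M$ does not depend on $n$, taking $n$-th roots and letting $n\to\infty$ yields
\[
\|Q\|\ge\frac{(1-\theta)^2}{1+\theta}>1-3\theta.
\]

\medskip\noindent\emph{Step 4. Condition $(*)$ holds.}

The operator $Q$ is self-adjoint and $|\langle Qf,f\rangle|\le\langle Q|f|,|f|\rangle$. By Step 3, there is therefore a Borel function $f\ge0$ in $L^2(B\times B)$ with $\langle Qf,f\rangle>(1-3\theta)\|f\|^2$.

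The diagonal of $B\times B$ is null, because $\mu$ has no atoms. Off the diagonal, the orbit equivalence relation of $G\act Z\times Z$ restricted to $B\times B$ has finite classes by (T2). Let $T$ be a Borel transversal for it. For $t=(z,z')\in T$, $u=(x,y)\in Gt$ and $s\in S_1$, put
\[
\varphi_t(u)=f(x,y)D(y,z')^{1/2},\qquad a_t(u,s)=D(x,z)p_s(x).
\]
The function $\varphi_t$ has finite support, and $a_t(u,s)=a_t(su,s^{-1})$ by \eqref{eq:reversible}. The Radon--Nikodym cocycle of $\mu\times\mu$ takes the value $D(x,z)D(y,z')$ at $(u,t)$. Hence, the equality case of \eqref{eq:transport} gives
\[
\|f\|^2=\int_T\sum_{u,s}a_t(u,s)\varphi_t(u)^2\,dt,\qquad
\langle Qf,f\rangle=\int_T\sum_{u,s}a_t(u,s)\varphi_t(u)\varphi_t(su)\,dt,
\]
where we integrate with respect to $\mu\times\mu$. It follows that, for a non-null set of $t\in T$,
\[
\sum_{u,s}a_t(u,s)\varphi_t(u)\varphi_t(su)>(1-3\theta)H_t,
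\quad\text{where } H_t=\sum_{u,s}a_t(u,s)\varphi_t(u)^2.
\]
Fix such a point $t=(z,z')$ and drop it from the notation. Note that $H>0$. By the symmetry of $a$,
\[
\sum_{u,s}a(u,s)(\varphi(u)-\varphi(su))^2\le6\theta H,\qquad
\sum_{u,s}a(u,s)(\varphi(u)+\varphi(su))^2\le4H.
\]
The Cauchy--Schwarz inequality then gives $\sum_{u,s}a(u,s)|\varphi(u)^2-\varphi(su)^2|\le5\sqrt\theta H$.

For $x\in Gz$, let $\psi(x)$ be the sum of $\varphi(u)^2$ over all $u\in Gt$ with first coordinate $x$. Then $\psi$ is nonzero, and its support is a finite subset of $Gz\cap B$. Since $s$ maps the fiber of $Gt$ over $x$ bijectively onto the fiber over $sx$, we obtain
\[
\sum_{x\in Gz}\sum_{s\in S}D(x,z)p_s(x)|\psi(x)-\psi(sx)|\le5\sqrt\theta\sum_{x\in Gz}D(x,z)\psi(x).
\]
Writing $\psi=\int_0^\infty1_{\{\psi>\alpha\}}\,d\alpha$, we find a nonempty level set $F=\{\psi>\alpha\}$ with
\[
\sum_{x\in F}\ \sum_{s\in S,\ sx\notin F}D(x,z)p_s(x)\le5\sqrt\theta\,|F|_z.
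\]
If $x\in F$ and $sx\in A\setminus F$, then
\[
D(x,z)p_s(x)=\frac{\min\{D(x,z),D(sx,z)\}}{|S|}\ge\frac{D(sx,z)}{C|S|}.
\]
Thus $|\partial_AF|_z\le5C|S|\sqrt\theta\,|F|_z\le\e|F|_z$. The set of $z\in A$ that admit such a set $F$ is Borel, and we have shown that its product with $Z$ is not null. This proves $(*)$, and Lemma \ref{lem:Folner} completes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

By Remark \ref{rem:graph}, we may assume that $X$ is a countable graph. As in Section \ref{sec:geom}, the action only needs to be non-uniformly acylindrical.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $\mu$ by a convex combination of all its translates, with positive coefficients, we may assume that $\mu$ is quasi-invariant. The action on $\rec$ is hyperfinite by Proposition \ref{prop:rec}, so we are done if $\mu(\tra)=0$. Otherwise, Proposition \ref{prop:thin} allows us to apply Theorem \ref{thm:criterion} to the normalized restriction of $\mu$ to $\tra$. We obtain an invariant Borel set $A\subset\tra$ with $\mu(\tra\setminus A)=0$ on which the action is hyperfinite. The set $\rec\cup A$ is as required.
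\end{proof}

Theorem \ref{thm:Borel} (a) will follow from a more general criterion. Its condition (iii) is a coarse version of the finite symmetric difference property of ray bundles used in \cite{HSS,MS}.

\begin{prop}\label{prop:bundle}
Suppose that there exist $r\ge0$ and sets $R(x,\xi)\subset X$ such that the following hold for all $g\in G$, $x,x',y\in X$ and $\xi\in\partial X$.
\begin{itemize}
\item[(i)] $gR(x,\xi)=R(gx,g\xi)$, and the set $\{\eta\in\partial X\mid y\in R(x,\eta)\}$ is Borel.
\item[(ii)] $R(x,\xi)$ is an unbounded subset of $N_r(x,\xi)$.
\item[(iii)] $R(x,\xi)\,\triangle\,R(x',\xi)$ is bounded.
\end{itemize}
Then the action $G\act\partial X$ is hyperfinite.
\end{prop}

\begin{proof}
Since \eqref{eq:hyp} remains true when $\delta$ is increased, we may carry out Section \ref{sec:geom} with $\delta\ge r$. By Proposition \ref{prop:rec}, it suffices to treat $\tra$.

Fix $\xi\in\tra$. For vertices $y,y'$, write $y\prec y'$ if $(y',\xi)_y>L$. This implies $d(y,y')>L$. For $y,y'\in N_\delta(x,\xi)$, we have
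\begin{equation}\label{eq:order}
d(x,y')>d(x,y)+L+\delta\ \Longrightarrow\ y\prec y'\ \Longrightarrow\ d(x,y')>d(x,y).
\end{equation}
The first implication follows from \eqref{eq:basic}. For the second, suppose that $y\prec y'$ and $d(x,y')\le d(x,y)$. Then $(x,y')_y\ge d(y,y')/2>2\delta$, so \eqref{eq:hyp} gives $(x,\xi)_y>\delta$, a contradiction.

Enumerate the types as $O_1,O_2,\dots$, allowing repetitions, and define
\begin{align*}
W_i(x,\xi)&=\{\sigma\in O_1\cup\dots\cup O_i\mid\sigma\subset R(x,\xi),\ \sigma_-\prec\sigma_+\},\\
M_i(x,\xi)&=\{\sigma\in W_i(x,\xi)\mid\text{no }\tau\in W_i(x,\xi)\text{ satisfies }\sigma_-\prec\tau_-\}.
\end{align*}
These sets are equivariant and depend on $\xi$ in a Borel way. They are finite because $\xi$ is transient. By (ii) and \eqref{eq:order}, the set $W_i(x,\xi)$ is nonempty for large $i$, and
\[
n_i=\max\{d(x,\sigma_-)\mid\sigma\in W_i(x,\xi)\}
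\]
tends to infinity. By \eqref{eq:order} again, any pair attaining this maximum lies in $M_i(x,\xi)$, and every $\sigma\in M_i(x,\xi)$ satisfies $d(x,\sigma_-)\ge n_i-L-\delta$.

We claim that, for any $x,x'\in X$,
\begin{equation}\label{eq:stable}
M_i(x,\xi)=M_i(x',\xi)\quad\text{for all large }i.
\end{equation}
By (iii), there is $b$ such that every point of $R(x,\xi)\,\triangle\,R(x',\xi)$ is within distance $b$ of both $x$ and $x'$. Let $i$ be so large that $\sigma_-$ is farther than $b$ from both $x$ and $x'$ for every $\sigma\in M_i(x,\xi)\cup M_i(x',\xi)$. Take $\sigma\in M_i(x,\xi)$. By \eqref{eq:order}, we have $d(x,\sigma_+)>b$, so $\sigma\in W_i(x',\xi)$. Suppose that some $\tau\in W_i(x',\xi)$ satisfies $\sigma_-\prec\tau_-$. Then \eqref{eq:order} gives
\[
d(x',\tau_+)>d(x',\tau_-)>d(x',\sigma_-)>b.
\]
Hence $\tau\in W_i(x,\xi)$, which contradicts $\sigma\in M_i(x,\xi)$. Thus $\sigma\in M_i(x',\xi)$, and \eqref{eq:stable} follows by symmetry.

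Define an increasing sequence of CBERs $E_n$ on $\tra$ by
\[
(\xi,\eta)\in E_n\iff\exists g\in G\ \big(g\xi=\eta\ \text{ and }\ gM_i(o,\xi)=M_i(o,\eta)\text{ for all }i\ge n\big).
\]
Since $gM_i(o,\xi)=M_i(go,g\xi)$, their union is the orbit equivalence relation by \eqref{eq:stable}. For $i\ge n$ and a finite nonempty set $\Sigma\subset\Omega$, the Borel set $\{\xi\mid M_i(o,\xi)=\Sigma\}$ meets each $E_n$-class in a finite set, because the setwise stabilizer of $\Sigma$ is finite. These countably many sets cover $\tra$, so $E_n$ is smooth. We conclude by Proposition \ref{prop:DST} (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Borel} (a)]
Since $X$ is a quasi-tree, there exists $b>0$ such that every path from $x$ to $w$ meets the closed ball $\Ball(y,b)$ whenever $(x,w)_y\le\delta+1$. This is the bottleneck property (cf.\ \cite[Theorem 4.6]{Man}). Indeed, a quasi-isometry to a tree sends $y$ uniformly close to the segment between the images of $x$ and $w$, and the image of any path from $x$ to $w$ passes uniformly close to every point of this segment.

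Let $y\in X$ and $\xi\in\partial X$. If $(w,w')_y>b$, then a geodesic from $w$ to $w'$ misses $\Ball(y,b)$. Hence, by \eqref{eq:hyp}, all vertices $w$ with $(w,\xi)_y>b+\delta$ lie in a single component $C(y,\xi)$ of $X\setminus\Ball(y,b)$. This component is equivariant, and it is locally constant in $\xi$ by \eqref{eq:hyp}. Therefore, the sets
\[
R(x,\xi)=\{y\in X\mid x\notin C(y,\xi)\}
\]
satisfy Proposition \ref{prop:bundle} (i).

By the definition of $C(y,\xi)$, we have $R(x,\xi)\subset N_{b+\delta}(x,\xi)$. If $y\in N_\delta(x,\xi)$, then any vertex $w$ close enough to $\xi$ satisfies $w\in C(y,\xi)$ and $(x,w)_y\le\delta+1$, so $y\in R(x,\xi)$ by the choice of $b$. Together with Lemma \ref{lem:N} (d), this gives (ii).

Finally, fix a geodesic from $x$ to $x'$. If $\Ball(y,b)$ misses it, then $x$ and $x'$ lie in the same component of $X\setminus\Ball(y,b)$. Thus $R(x,\xi)\,\triangle\,R(x',\xi)$ lies within distance $b$ of this geodesic, which gives (iii).
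\end{proof}

\section{Application to topologically amenable actions}\label{sec:amenable}

A continuous action of $G$ on a Polish space $Z$ is \emph{topologically amenable} if, for every compact set $K\subset Z$, there are continuous maps $m_n\colon Z\to\mathrm{Prob}(G)$ such that $\sup_{z\in K}\|m_n(gz)-gm_n(z)\|_1\to0$ for all $g\in G$. We will use three known results.

\begin{thm}[{\cite{CFW} and \cite[Appendix A]{FKSV}; see \cite[Section 3]{NVb}}]\label{thm:FKSV}
A continuous action of a countable group on a Polish space is topologically amenable if and only if it is measure-hyperfinite and all its stabilizers are amenable.
\end{thm}

\begin{thm}[Naryshkin--Vaccaro \cite{NVb}]\label{thm:NV}
Suppose that a continuous action of a countable group on a $\sigma$-compact Polish space is measure-hyperfinite and has amenable stabilizers. If its orbit equivalence relation is treeable, that is, generated by an acyclic Borel graph, then it is hyperfinite.
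\end{thm}

Theorem \ref{thm:NV} combines two statements of \cite{NVb}: such an action is hyper-u-amenable, and treeable hyper-u-amenable CBERs are hyperfinite.

\begin{lem}[{\cite[Lemma 5.4 and its proof]{Oya}}]\label{lem:stab}
For an acylindrical action on a geodesic hyperbolic space, the stabilizer of a boundary point is either finite, or is virtually cyclic and contains a loxodromic element.
\end{lem}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In both cases the action on $X$ is non-uniformly acylindrical, so $G\act\partial X$ is measure-hyperfinite by Section \ref{sec:main}. Part (b) now follows from Theorem \ref{thm:FKSV}. Part (a) follows from the same theorem and Lemma \ref{lem:stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Borel} (b)]
Let $F$ be a free subgroup of finite index in $G$. It acts acylindrically on $X$. Since $F$ is torsion-free, Lemma \ref{lem:stab} shows that any boundary point with nontrivial stabilizer in $F$ is fixed by a loxodromic element. There are only countably many such points. Thus $F$ acts freely off a countable invariant set, and so $E_F^{\partial X}$ is treeable. By Theorem \ref{thm:main}, Lemma \ref{lem:stab} and Theorem \ref{thm:NV}, it is hyperfinite. Every $G$-orbit consists of at most $[G:F]$ orbits of $F$, so $E_G^{\partial X}$ is hyperfinite by Proposition \ref{prop:DST} (d).
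\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada} S.~Adams, \emph{Reduction of cocycles with hyperbolic targets}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 1111--1145.

\bibitem{Bal} S.~Balasubramanya, \emph{Acylindrical group actions on quasi-trees}, Algebr. Geom. Topol. \textbf{17} (2017), 2145--2176.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CFW} A.~Connes, J.~Feldman, and B.~Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 431--450.

\bibitem{DJK} R.~Dougherty, S.~Jackson, and A.~S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

\bibitem{FKSV} J.~Frisch, A.~S. Kechris, F.~Shinko, and Z.~Vidny\'anszky, \emph{Realizations of countable Borel equivalence relations}, arXiv:2109.12486.

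\bibitem{HSS} J.~Huang, M.~Sabok, and F.~Shinko, \emph{Hyperfiniteness of boundary actions of cubulated hyperbolic groups}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 2453--2466.

\bibitem{JKL} S.~Jackson, A.~S. Kechris, and A.~Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem{Kai97} V.~A. Kaimanovich, \emph{Amenability, hyperfiniteness, and isoperimetric inequalities}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{325} (1997), 999--1004.

\bibitem{Kai04} V.~A. Kaimanovich, \emph{Boundary amenability of hyperbolic spaces}, arXiv:math/0402353.

\bibitem{Kar} C.~Karpinski, \emph{Hyperfiniteness of boundary actions of relatively hyperbolic groups}, arXiv:2212.00236.

\bibitem{KOO} C.~Karpinski, D.~Osajda, and K.~Oyakawa, \emph{Graphical small cancellation and hyperfiniteness of boundary actions}, arXiv:2509.05548.

\bibitem{KM} A.~S. Kechris and B.~D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Math., vol.~1852, Springer, 2004.

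\bibitem{KST} A.~S. Kechris, S.~Solecki, and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem{KOSS} S.~Kunnawalkam Elayavalli, K.~Oyakawa, F.~Shinko, and P.~Spaas, \emph{Hyperfiniteness for group actions on trees}, arXiv:2307.10964.

\bibitem{Man} J.~F. Manning, \emph{Geometry of pseudocharacters}, Geom. Topol. \textbf{9} (2005), 1147--1185.

\bibitem{MS} T.~Marquis and M.~Sabok, \emph{Hyperfiniteness of boundary actions of hyperbolic groups}, Math. Ann. \textbf{377} (2020), 1129--1153.

\bibitem{NVa} P.~Naryshkin and A.~Vaccaro, \emph{Hyperfiniteness and Borel asymptotic dimension of boundary actions of hyperbolic groups}, arXiv:2306.02056.

\bibitem{NVb} P.~Naryshkin and A.~Vaccaro, \emph{Hyper-u-amenability and hyperfiniteness of treeable equivalence relations}, arXiv:2507.07891.

\bibitem{Oya} K.~Oyakawa, \emph{Hyperfiniteness of boundary actions of acylindrically hyperbolic groups}, arXiv:2307.09790.

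\bibitem{PS} P.~Przytycki and M.~Sabok, \emph{Unicorn paths and hyperfiniteness for the mapping class group}, Forum Math. Sigma \textbf{9} (2021), Paper No. e36.

\bibitem{Yan} C.~Yang, \emph{Topological characterizations of geometrically infinite convergence group actions and orbit uniform metrics}, arXiv:2608.05311.

\end{thebibliography}

\end{document}
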